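\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\girth}{\mathrm{girth}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A short proof that high-girth near-Ramanujan graphs\\
can have localized eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Alon, Ganguly and Srivastava: there are
$(d+1)$-regular graphs on $m$ vertices, with girth at least
$2\alpha\log_{2d-1}m-O(1)$ and nontrivial eigenvalues at most
$(3/\sqrt2)\sqrt d$ in absolute value, in which a set of $O(m^\alpha)$
vertices supports logarithmically many eigenvectors. Earlier arguments bound
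the mass of an eigenvector on the interface between a planted gadget and a
Ramanujan graph. We need no such estimate: the eigenvalue bound follows from
the triangle inequality, applied to a fixed power of the adjacency matrix.
The localized eigenvectors are given in closed form, and the proof extends
from prime $d$ to every $d\ge2$.
\end{abstract}

\section{Introduction}

How small can the support of an eigenvector of a regular graph be, if the
graph has no short cycles and is an excellent expander? Brooks and
Lindenstrauss \cite{BL} showed that a set carrying a fixed fraction of the
mass of an eigenvector has size exponential in the girth. Ganguly and
Srivastava \cite{GS} sharpened their bound and gave examples that nearly
attain it. Those examples are not expanders. Alon, Ganguly and Srivastava
then showed that localization is compatible with an almost optimal spectral
gap. Throughout, $A_G$ is the adjacency matrix of $G$, and the
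\emph{nontrivial} eigenvalues of a regular graph are those of $A_G$ on the
orthogonal complement of the constant vector.

\begin{theorem}[\cite{AGS}]\label{thm:ags}
Let $d$ be a prime\footnote{This is the hypothesis in the abstract and the
construction of \cite{AGS}. The theorem there is printed with $d=p+1$, $p$
prime. Theorem \ref{thm:main} covers both readings.} and let
$\alpha\in(0,1/6)$. For infinitely many $m$ there is a $(d+1)$-regular graph
$G_m$ on $m$ vertices such that:
\begin{enumerate}
\item Every nontrivial eigenvalue has absolute value at most
$(3/\sqrt2)\sqrt d$.
\item $\girth(G_m)\ge 2\alpha\log_{2d-1}m-O(1)$.
\item One set of $O(m^\alpha)$ vertices supports eigenvectors for at least
$\lfloor\alpha\log_d m\rfloor$ eigenvalues in $(-2\sqrt d,2\sqrt d)$.
\end{enumerate}
As $m$ varies, the eigenvalues in the last item form a dense subset of
$(-2\sqrt d,2\sqrt d)$.
\end{theorem}

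The purpose of this note is to give a simpler proof. Put
\[
\rho=\sqrt{2d-1},\qquad b=\rho+\frac d\rho=\frac{3d-1}{\rho}.
\]
For $d\ge2$ we have $\rho<d$ and $2\sqrt d<b<(3/\sqrt2)\sqrt d$. (After
squaring, the last inequality reduces to $2<3d$.) Thus Theorem
\ref{thm:ags}, including the assertion about density, is contained in the
following statement.

\begin{theorem}\label{thm:main}
Suppose that $d$ is a prime power and $\alpha\in(0,1/3]$, or that $d\ge2$ is
any integer and $\alpha\in(0,1/6]$. Let $\eps>0$. For infinitely many $m$
there is a $(d+1)$-regular graph $G_m$ on $m$ vertices such that:
\begin{enumerate}
\item Every nontrivial eigenvalue has absolute value at most $b+\eps$.
\item $\girth(G_m)\ge 2\alpha\log_{2d-1}m-o(1)$.
\item There are a set $S_m$ of at most $4m^\alpha$ vertices and an integer
$r\ge\lfloor\alpha\log_d m\rfloor$ such that each of the $r$ distinct numbers
\[
2\sqrt d\cos\frac{\pi j}{r+1},\qquad 1\le j\le r,
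\]
is an eigenvalue with an eigenvector supported on $S_m$.
\end{enumerate}
\end{theorem}

The constant $b$ is the one obtained in \cite[Proposition 4.1]{AGS}.
Sections \ref{sec:pair}--\ref{sec:spec} contain the whole proof for prime
powers $d$. That construction is deterministic, and its only outside input is
the existence of Ramanujan graphs of high girth. Section \ref{sec:other},
which is not needed for Theorem \ref{thm:ags}, treats the remaining degrees
by starting from a random regular graph. Satake \cite{Sa} had earlier carried
the deterministic construction of \cite{AGS} over to values of $d$
sufficiently close to a prime.

\subsection{Relation to Quantum Ergodicity}

Anantharaman and Le Masson \cite{ALM} proved that on regular expanders with
few short cycles, most eigenvectors are equidistributed against any given
bounded test function. As explained in \cite{AGS}, Theorem \ref{thm:ags}
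shows that ``most'' cannot be replaced by ``all'': the localized eigenvectors
have all their mass on a vanishing fraction of the vertices.

\subsection{Techniques and Earlier Work}

We plant a small gadget in a Ramanujan graph $H$ to obtain a graph $G$. The
main difficulty is to bound the spectrum of $G$. In \cite{AGS} this is done
by splitting the quadratic form of $A_G$ into pieces, which leaves an error
term on the interface. Most of the work goes into showing that an eigenvector
with a large eigenvalue has little mass there, by two applications of a lemma
of Kahale \cite{Ka}, one with a recursively defined test function. Satake
\cite{Sa} quotes this estimate. Kahale's lemma also underlies the related
constructions of McKenzie and Mohanty \cite{MM} and Paredes \cite{Pa}. Alon
and Wei \cite{AW}, who prove a general patching lemma, control eigenvectors
by a convexity inequality for the masses of consecutive layers.

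We split the vector instead of the quadratic form. On vectors supported
farther than $k$ from the gadget, $A_G^k$ acts as $A_H^k$. On vectors
supported within distance $k$, it acts as $A_F^k$, where $F$ is the gadget
with trees attached. Adding the two bounds loses a constant factor, which
becomes negligible on taking $k$th roots. No information about the
distribution of mass is needed. A second simplification comes from joining
the two trees of the gadget at their roots as well as at their leaves. The
localized eigenvectors are then sine waves, and the lemmas on spectra of
finite trees that \cite{AGS} imports from \cite{GS} are not needed either.

The other ingredients are borrowed. Antisymmetric eigenvectors on two glued
trees come from \cite{GS}. Lemma \ref{lem:pair} is essentially the pairing
lemma of \cite{AGS}. We prove it by the same exchange argument, which goes
back to Erd\H{o}s and Sachs \cite{ES}, with a shorter count of paths.
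Attaching a gadget along a well separated matching, and comparing with the
gadget extended by trees, follows \cite{MM}, which builds on \cite{Ka}. On
the gadget itself, the weights in Lemma \ref{lem:local} are those of
\cite{AGS}. The locality of $A_G^k$ is the standard principle of finite
propagation speed.

\section{Double trees}\label{sec:pair}

Fix integers $d\ge2$ and $r\ge1$. Let $T$ be the tree with levels
$0,1,\dots,r+1$ in which the root has one child and each vertex at levels
$1,\dots,r$ has $d$ children. Its \emph{leaves} are the $d^r$ vertices at
level $r+1$. A \emph{double tree} $D$ is formed from two copies $T_+,T_-$ of
$T$ by identifying their roots, and identifying their leaves according to a
bijection. The vertices at levels $1,\dots,r$ are \emph{inner} and have
degree $d+1$. The root and the leaves are \emph{joints}, and each has one
neighbor in $T_+$ and one in $T_-$. The graph $D$ is bipartite, and each of
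its cycles contains a leaf.

\begin{lemma}[Girth of a Double Tree]\label{lem:pair}
The bijection can be chosen so that $\girth(D)\ge2\log_{2d-1}(d^r)$.
\end{lemma}

\begin{proof}
Choose it to maximize the girth $2h$ and, subject to this, to minimize the
number of cycles of length $2h$. Suppose that $(2d-1)^h<d^r$, so in
particular $h<r$. Let $x$ be a leaf on a shortest cycle.

A path of length $2j\le2h$ from $x$ to another leaf consists of excursions
that alternate between $T_+$ and $T_-$. Each climbs some number of levels,
without reaching the root, and then descends the same number. Its first
downward step can be chosen in $d-1$ ways and each later one in $d$ ways.
Record these two kinds of choices in disjoint alphabets. The resulting word
has length $j$ and, together with the tree in which the path starts,
determines the path. So there are at most
\[
2(d-1)(2d-1)^{j-1}=(2d-1)^j-(2d-1)^{j-1}
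\]
such paths. Summing over $j$, at most $(2d-1)^h<d^r$ leaves, including $x$,
lie within distance $2h$ of $x$. Let $y$ be a leaf farther away.

Form $D'$ by exchanging the parents of $x$ and $y$ in $T_+$. In
$D-\{x,y\}=D'-\{x,y\}$, any two of the four old parents of $x$ and $y$ are at
distance at least $2h-2$, and the inequality is strict for a parent of $x$
and a parent of $y$. In $D'$, each of $x,y$ is adjacent to one old parent of
$x$ and one of $y$. Hence a cycle of $D'$ through exactly one of $x,y$ is
longer than $2h$, and a cycle through both has length at least
$2(2h-2)+4>2h$. All other cycles of $D'$ are cycles of $D$ that avoid $x$.
Thus $D'$ has girth at least $2h$ and fewer cycles of length $2h$ than $D$, a
contradiction.
\end{proof}

\begin{lemma}[Eigenvectors of a Double Tree]\label{lem:vec}
Let $G$ be a graph containing $D$ in which the inner vertices of $D$ have no
additional neighbors. For $1\le j\le r$ and $\theta=\pi j/(r+1)$, the matrix
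$A_G$ has an eigenvector with eigenvalue $2\sqrt d\cos\theta$ supported on
the inner vertices of $D$.
\end{lemma}

\begin{proof}
The function $\phi(i)=d^{-i/2}\sin(i\theta)$ satisfies
\[
\phi(0)=\phi(r+1)=0,\qquad \phi(1)\ne0,\qquad
\phi(i-1)+d\,\phi(i+1)=2\sqrt d\cos\theta\cdot\phi(i).
\]
Let $\nu$ equal $\pm\phi(i)$ on level $i$ of $T_\pm$, and $0$ outside $D$. At
an inner vertex the eigenvalue equation is the recurrence above. At a joint
$\nu$ vanishes, and the values at its neighbors in $T_+$ and $T_-$ cancel.
At any other vertex, $\nu$ vanishes there and at all its neighbors.
\end{proof}

\section{The construction}\label{sec:con}

Let $d$ be a prime power and $\alpha\in(0,1/3]$. Morgenstern \cite{Mo},
extending \cite{LPS}, constructed for infinitely many $N$ a $(d+1)$-regular
graph $H$ on $N$ vertices with girth at least $\frac23\log_dN$, all of whose
nontrivial eigenvalues lie in $[-2\sqrt d,2\sqrt d]$. Take such a graph with
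$N$ large. Asymptotic notation refers to $N\to\infty$ with $d$ and $\alpha$
fixed. Set
\[
r=\lceil\alpha\log_dN\rceil,\qquad
g=\lceil2\log_{2d-1}(d^r)\rceil,\qquad
t=2\lceil N^{1-3\alpha}\rceil .
\]
Since $2d-1>d$, there is a $\delta=\delta(d,\alpha)>0$ such that
\begin{equation}\label{eq:g}
d^g=O(N^{2\alpha-\delta}).
\end{equation}
In particular $\girth(H)\ge g$.

Let $K$ consist of $t$ disjoint copies of the double tree from Lemma
\ref{lem:pair}. (Two copies would do for Theorem \ref{thm:main}; the others
are for Remark \ref{rem:many} and Section \ref{sec:other}.) It has
$|K|=O(N^{1-2\alpha})$ vertices, of which $t(d^r+1)$ are joints.

Choose greedily a set $M$ of $(d-1)(d^r+1)t/2$ edges of $H$ at mutual
distances at least $g$. This is possible because each chosen edge excludes
$O(d^g)$ others, and $N^{1-2\alpha}d^g=o(N)$ by \eqref{eq:g}. Call the
endpoints of these edges \emph{ports}. The graph $G$ is obtained from the
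disjoint union of $H-M$ and $K$ by joining each joint to $d-1$ ports, using
every port exactly once. It is $(d+1)$-regular and has $m=N+|K|=(1+o(1))N$
vertices.

\begin{lemma}\label{lem:girth}
$\girth(G)\ge g$.
\end{lemma}

\begin{proof}
Cycles inside $K$ or inside $H-M$ have length at least $g$. Since a port has
only one neighbor in $K$, any other cycle contains a path in $H-M$ between
two distinct ports. If these belong to different edges of $M$, the path has
length at least $g$. If they belong to the same edge, the path forms a cycle
of $H$ with that edge, and so has length at least $g-1$. In both cases the
cycle has length at least $g$.
\end{proof}

\section{The spectrum of $G$}\label{sec:spec}

\begin{prop}\label{prop:spec}
Fix an integer $k\ge1$. For large $N$, every nontrivial eigenvalue $\mu$ of
$G$ satisfies $|\mu|\le3^{1/k}b$.
\end{prop}

Besides $|K|=o(N)$, the proof uses only the following two facts, which hold
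for large $N$.
\begin{enumerate}
\item[(a)] The nontrivial eigenvalues of $H$ lie in $[-b,b]$.
\item[(b)] The girth of $H$ and the distances between the edges of $M$ exceed
$4k$.
\end{enumerate}

Let $B_j$ be the set of vertices of $G$ within distance $j$ of $K$, and let
$F$ be the subgraph of $G$ induced on $B_{2k}$. By (b), the balls of radius
$2k-1$ around the ports in $H-M$ induce disjoint trees with no edges between
them. So $F$ is $K$ with trees hanging from the joints. In these trees every
vertex outside $K$ has one parent, its neighbor closer to $K$, and at most
$d$ children.

\begin{lemma}\label{lem:local}
$\|A_F\|\le b$.
\end{lemma}

\begin{proof}
Put $s(v)=(\rho/d)^i$ if $v$ is at level $i$ of a double tree. If $v$ is
outside $K$ and has parent $u$, put $s(v)=s(u)/\rho$. Then
\[
\frac{(A_Fs)(v)}{s(v)}\le
\begin{cases}
d/\rho+d\cdot\rho/d & \text{if $v$ is an inner vertex,}\\
2d/\rho+(d-1)/\rho & \text{if $v$ is a joint,}\\
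\rho+d/\rho & \text{if $v$ is outside $K$,}
\end{cases}
\]
where at a root we used $\rho/d\le d/\rho$. All three expressions equal $b$.
Hence, for every real vector $f$,
\[
|f^TA_Ff|\le\sum_{uv\in E(F)}
\left(\frac{s(u)}{s(v)}f(v)^2+\frac{s(v)}{s(u)}f(u)^2\right)
=\sum_v\frac{(A_Fs)(v)}{s(v)}f(v)^2\le b\|f\|^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spec}]
Let $f$ be a unit eigenvector for $\mu$ whose entries sum to zero. Write
$f=f_1+f_2$, with $f_1$ supported on $B_k$ and $f_2$ on its complement. A
walk of length $k$ in $G$ that starts in $B_k$ stays in $F$. A walk of length
$k$ that starts outside $B_k$, whether in $G$ or in $H$, cannot reach a port
before its last step, so it is a walk in $H-M$. Therefore, extending vectors
by zero,
\[
A_G^kf_1=A_F^kf_1,\qquad A_G^kf_2=A_H^kf_2 .
\]
By Cauchy--Schwarz, $|\sum_vf_2(v)|=|\sum_vf_1(v)|\le\sqrt{|B_k|}$. So the
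projection of $f_2$ onto the constant vectors on $V(H)$ has norm at most
$\sqrt{|B_k|/N}$. This is $o(1)$, because $|B_k|\le(d+2)^k|K|$. Lemma
\ref{lem:local} and (a) now give, for large $N$,
\[
|\mu|^k=\|A_G^kf\|\le\|A_F^kf_1\|+\|A_H^kf_2\|
\le b^k+b^k+(d+1)^k\sqrt{|B_k|/N}\le3b^k. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for prime powers $d$]
We check the three properties for $G$.
\begin{enumerate}
\item Apply Proposition \ref{prop:spec} with $k$ so large that
$3^{1/k}b\le b+\eps$.
\item By Lemma \ref{lem:girth},
$\girth(G)\ge g\ge2\alpha\log_{2d-1}N=2\alpha\log_{2d-1}m-o(1)$.
\item Let $S_m$ be the set of inner vertices of one double tree. Then
$|S_m|=2(d^r-1)/(d-1)\le4d^{r-1}\le4m^\alpha$, and Lemma \ref{lem:vec}
supplies the eigenvectors. Finally, $\alpha\log_dm\le r+o(1)<r+1$, so
$r\ge\lfloor\alpha\log_dm\rfloor$. \qedhere
\end{enumerate}
\end{proof}

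This completes the proof of Theorem \ref{thm:ags}.

\begin{remark}[Many Localized Eigenvectors]\label{rem:many}
Lemma \ref{lem:vec} applies to each of the $t$ double trees. So each of the
$r$ eigenvalues has $\Omega(m^{1-3\alpha})$ eigenvectors with pairwise
disjoint supports of size at most $4m^\alpha$. The multiplicity obtained in
\cite{AGS} is $\Omega(m^{1-4\alpha})$.
\end{remark}

\begin{remark}[Partial Localization]
The squared mass of $\nu$ on level $i$ of $D$ is $(2/d)\sin^2(i\theta)$. Fix
$\eta\in(0,1)$ and keep $\theta$ bounded away from $0$ and $\pi$. Then the
first $\lfloor\eta r\rfloor$ levels have $O(m^{\eta\alpha})$ vertices and
carry a fraction $\eta+o(1)$ of the mass, as in \cite[Remark 1.1]{AGS}.
\end{remark}

\section{Other degrees}\label{sec:other}

For general $d$ we take $H$ at random and, following an idea of Paredes
\cite{Pa}, include in $M$ one edge of each short cycle. We use two facts about
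a uniformly random $(d+1)$-regular graph on $N$ vertices, with $N$ even.
First, for fixed $\eta>0$, its nontrivial eigenvalues have absolute value at
most $2\sqrt d+\eta$ with probability $1-o(1)$ \cite{Fr}. Second, it can be
sampled by pairing $(d+1)N$ half-edges at random and conditioning on the
result being simple, and for fixed $k$ the pairing is simple and has girth
greater than $4k$ with probability bounded away from zero \cite{Bo}.

\begin{proof}[Proof of Theorem \ref{thm:main} for all $d\ge2$]
Let $\alpha\le1/6$. Fix $k$ with $3^{1/k}b\le b+\eps$, and define $r,g,t,K$
as in Section \ref{sec:con}. Call a cycle \emph{short} if its length is less
than $g$.

Let $\Gamma$ be a graph with $v$ vertices, $e\le3g$ edges and minimum degree
at least $2$. Its expected number of copies in the random pairing is at most
\[
\frac{N^v(d+1)^vd^{2e-v}}{((d+1)N-2e)^e}=O(d^eN^{v-e}),
\]
and conditioning on simplicity changes only the implied constant. By
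\eqref{eq:g}, the expected number of short cycles is therefore
$O(d^g)=o(N^{2\alpha})$. Two distinct short cycles at distance less than $g$
yield a connected subgraph $\Gamma$ as above with $e=v+1$: either both cycles
and a path between them, or one cycle and a segment of the other. There are
$O(g^3)$ such graphs up to isomorphism, so this happens with probability
$O(g^3d^{3g}/N)=o(1)$. Hence, for large even $N$, some $H$ satisfies (a), has
girth greater than $4k$, and has at most $N^{2\alpha}\le t/2$ short cycles,
which lie at mutual distances at least $g$.

Let $M_0$ consist of one edge from each short cycle, and extend $M_0$ greedily
to a set $M$ as in Section \ref{sec:con}. Build $G$ as before, taking care
that each double tree is joined to at most one of the $2|M_0|\le t$ endpoints
of edges of $M_0$. Condition (b) holds, so Proposition \ref{prop:spec}
applies, and so does Lemma \ref{lem:vec}.

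It remains to check that $\girth(G)\ge g$. Neither $K$ nor $H-M$ has a short
cycle. Any other cycle enters and leaves some double tree through two distinct
ports, and one of them belongs to an edge of $M\setminus M_0$. That edge lies
on no short cycle of $H$, since it is at distance at least $g$ from $M_0$.
From this port the cycle runs inside $H-M$ to another port, which takes at
least $g-1$ steps exactly as in Lemma \ref{lem:girth}. So the cycle is not
short, and the three properties follow as in Section \ref{sec:spec}.
\end{proof}

\end{document}
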